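# Linear Regression under Unknown Selection Rules in Fully Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of $k$ linear regressors in $n$ dimensions when each sample reveals one of their $k$ noisy responses, the choice depends on the responses, and the chosen index is hidden. Zhou [Zho26] recently solved this problem for the maximum rule, with Gaussian covariates and known noise covariance, in time $(nk/\varepsilon)^{\mathrm{poly}(B/\Delta)}$, where $B/\Delta$ measures the separation of the regressors.

We give an algorithm that is polynomial in all parameters, with an absolute exponent, whenever the slopes are affinely independent. It knows neither the selection rule nor the covariance of the Gaussian noise. The rule may be the maximum, any other order statistic, or any continuous selection. It may also be steered by further latent utilities with independent slopes, as in switching regressions and mixtures of experts. Only about $k$ covariates need to have a known law, and that law need not be Gaussian. As a consequence, max-affine regression with $k\le n$ pieces has smoothed polynomial complexity.

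Earlier algorithms for general $k$ look at rare events on which a single regressor dominates. Ours uses moments of degree at most ten. We show that the conditional moments of the response satisfy differential equations that are the same for every rule, and that these equations can be found and decoded by linear algebra.

## 1 Introduction

In an ascending auction, the recorded price is the second-highest valuation [AH02]. Suppose bidder $i$ values an item with features $x$ at $\langle w_i,x\rangle+b_i+\xi_i$, and an archive lists only features and prices. An analyst who wants to estimate the $w_i$ faces three obstacles:

1. The archive does not say whose valuation set the price.
2. The selected noise is biased, and the noises are correlated through unrecorded properties of the item.
3. The mechanism that turned valuations into prices may itself be undocumented.

**Unknown-Index Self-Selection.** The same obstacles appear throughout econometrics. The observed response is a maximum in Roy's model of occupational choice [Roy51] and a minimum in markets out of equilibrium [FJ72]. In switching regressions and generalized Roy models, separate latent utilities determine the regime [Qua72, Hec79, Lee83].

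**Computational and Statistical Efficiency.** Cherapanamjeri, Daskalakis, Ilyas and Zampetakis [CDIZ23] gave efficient algorithms for a broad class of known rules when the index is observed. For a hidden index they treated the maximum rule, in time exponential in $k$. They also gave an efficient method of moments for $k=2$ and asked whether it extends to general $k$.

After improvements in [GM24, KMZ26], Zhou [Zho26] obtained running time $(nk/\varepsilon)^{\mathrm{poly}(B/\Delta)}$. His result assumes that the slopes have norm at most $B$ and are *uncovered*:
$$|\langle w_i,w_j\rangle|\le\|w_i\|^2-\Delta^2\qquad(i\ne j).$$
The running time is polynomial for constant $B/\Delta$. All of these hidden-index algorithms are specific to the maximum (or minimum) rule and to Gaussian covariates.

We answer the question of [CDIZ23] for affinely independent slopes, with a single algorithm for all the models above.

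### 1.1 Our Contributions

**Definition 1.1 (Self-Selection with an Unknown Rule).** Let $X\in\mathbb R^n$ be a vector of *covariates* and $C\in\mathbb R^q$ a vector of *controls*, with $C_1=1$. Let $\xi\sim N(0,\Sigma)$ be independent of $(X,C)$, where $\Sigma$ may be singular. Put
$$Z_j=\langle w_j,X\rangle+\langle b_j,C\rangle+\xi_j\qquad(j\in[k+r]).$$
We call $Z_1,\dots,Z_k$ the *outcomes* and the other $r\ge0$ variables the *gates*. A *selection rule* is a measurable map $S:\mathbb R^k\times\mathbb R^r\to\mathbb R$ such that

- **(R1)** $S(y,u)\in\{y_1,\dots,y_k\}$;
- **(R2)** $S(\cdot,u)$ is continuous for every $u$;
- **(R3)** $S(y,tu)=S(y,u)$ for every $t>0$.

The rule may be random, provided it is independent of $(X,\xi)$ given $C$. We observe independent copies of $(X,C,Y)$, where $Y=S(Z)$. The index $I\in[k]$ with $Y=Z_I$ is hidden. The rule, $\Sigma$, $k$, $r$ and the law of $C$ are unknown.

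| Rule | Model |
|---|---|
| $\max_i y_i$ or $\min_i y_i$ | Roy model, disequilibrium, max-affine regression |
| $j$-th largest $y_i$ | second-price auctions, medians |
| any formula in $\max$ and $\min$ | continuous piecewise-linear functions [Ovc02] |
| $y_i$ for a random $i$ | mixtures of linear regressions |
| $y_1$ if $u>0$, otherwise $y_2$ | endogenous switching regression |
| $y_i$ for $i=\arg\max_j u_j$ | generalized Roy model, experts with probit gates |

**Assumption 1.2.** Let $s_j=1$ for outcomes and $s_j=0$ for gates. The following hold for given $B,J\ge1$ and $\gamma\in(0,1]$.

- **(a) Boundedness.** $\|w_j\|\le B$, $\|b_j\|\le B$ and $\Sigma_{jj}\le B^2$ for all $j$.
- **(b) Independence.** The vectors $(s_j,w_j)$ are linearly independent, and the matrix with these rows has least singular value at least $\gamma$.
- **(c) Smooth covariates.** Given $C=c$, the vector $X$ has a positive Schwartz density $p(\cdot\mid c)$. For every multi-index $|\mu|\le9$, we can evaluate $\partial_x^\mu p/p$, and
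$$\mathbb E\big[(1+\|X\|+\|C\|)^{20}\,(\partial_x^\mu p/p)^2\big]\le J.$$

Without gates, (b) says that the slopes are affinely independent. The setting of [CDIZ23, Zho26] has $q=1$ and $X\sim N(0,I_n)$, and then (c) holds with $J=O(n^{10})$. Condition (c) also allows product logistic laws and known Gaussian mixtures. The controls may be discrete.

An outcome that is almost never selected cannot be estimated. We call outcome $i$ **$\alpha$-visible** if
$$\mathbb E[CC^\top\mathbf 1\{I=i\}]\succeq\alpha I_q.$$
For $q=1$ this just says $\mathbb P(I=i)\ge\alpha$. A pair $(i,j)$ of $\alpha$-visible outcomes is $\alpha$-visible if $i=j$, or if the derivative of $\mathbb P(I=i)$ with respect to the intercept of $Z_j$ is at least $\alpha$ in absolute value.

**Theorem 1.3 (Fully Polynomial-Time Self-Selection).** There is a randomized algorithm that takes $\alpha,\varepsilon,\delta\in(0,1)$ and samples from an instance satisfying Assumption 1.2, and uses
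$$\mathrm{poly}\big(n,q,B,J,1/\gamma,1/\alpha,1/\varepsilon,\log(1/\delta)\big)$$
samples and time. The degree of this polynomial is an absolute constant. With probability at least $1-\delta$, the algorithm returns, up to relabeling, estimates $(\hat w_i,\hat b_i)_{i\in\mathcal I}$ and $(\hat\Sigma_{ij})_{i,j\in\mathcal I}$ such that:

1. $\mathcal I\subseteq[k]$ contains every $\alpha$-visible outcome;
2. $\|\hat w_i-w_i\|+\|\hat b_i-b_i\|\le\varepsilon$ for every $i\in\mathcal I$;
3. $|\hat\Sigma_{ij}-\Sigma_{ij}|\le\varepsilon$ for every $\alpha$-visible pair.

Rarely selected outcomes may be present, and no gap between their probabilities and $\alpha$ is needed. For max-affine regression this lets us drop $\alpha$ altogether. We can also drop the Gaussianity of the noise.

**Corollary 1.4 (Max-Affine Regression).** Let $X\sim N(0,I_n)$ and $Y=f(X)+\xi_0$, where $f(x)=\max_{i\in[k]}(\langle w_i,x\rangle+b_i)$ satisfies (a) and (b). Let $\xi_0$ be independent centered noise of unknown law with $\mathbb E\xi_0^{20}\le B^{20}$. Given $k$, in time $\mathrm{poly}(n,B,1/\gamma,1/\varepsilon,\log(1/\delta))$ we can find a maximum $\hat f$ of at most $k$ affine functions such that $\mathbb E(\hat f-f)^2\le\varepsilon^2$ with probability at least $1-\delta$.

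Condition (b) is generic. Suppose $k+r\le n$, and perturb each slope of an arbitrary instance by independent $N(0,\sigma^2I_n)$ noise. Then (b) holds with $\gamma=\sigma\delta(k+r)^{-3/2}$, except with probability $\delta$ (Section 8). Both results therefore give smoothed polynomial time with no geometric assumption on the original instance.

The dependence on $1/\gamma$ cannot be removed, and uncoveredness cannot replace (b).

**Proposition 1.5.** For all large odd $k$ and all $\gamma\le1/2$, there are instances with the maximum rule, $\Sigma=I_k$, $X\sim N(0,I_{k+2})$, $B=1$, $\Delta=k^{-2}$ and $\mathbb P(I=i)=1/k$ that satisfy (b), and for which estimating the slopes to error less than $k^{-2}$ requires $\min\{\Omega(1/(\gamma\sqrt k)),\,e^{\Omega(k^{2/3})}\}$ samples.

**Scope.** Theorem 1.3 does not subsume [Zho26], which allows dependent slopes when $B/\Delta$ is constant. We do not recover the rule or the gates. We have not optimized the exponent, which is large.

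#### 1.1.1 Technical Contributions

Our main technical result is a rigidity theorem. Among second-order differential operators of a certain form, every operator that passes finitely many moment tests is tangent to the graphs of all visible regressors. The degree of the tests does not depend on $k$. The proof uses the true operators to isolate the coefficients of any competing operator, and then writes their size as the expectation of a square. It needs no convexity and no tail event.

## 2 Technical Overview

### 2.1 Prior Techniques

The algorithms of [CDIZ23, GM24] search a net of a $k$-dimensional subspace. They test each direction on samples whose covariates point along it. Zhou [Zho26] instead keeps the samples with a very large response. On these samples the outcomes rarely compete, so the Hermite moments of logarithmic degree nearly split into rank-one terms. He decomposes them implicitly, building on [LL22, DK25].

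The tail event must become rarer as the regressors approach each other, which puts $B/\Delta$ in the exponent. The method also depends on the rule: when a median is large, half of the outcomes are large.

### 2.2 Our Approach

**An Identity Shared by All Rules.** If $Y$ is locally sensitive to an outcome $Z_i$, then $Y$ equals $Z_i$. Hence
$$(Z_i-Y)\,\frac{\partial Y}{\partial Z_i}=0.$$
Because the slopes are independent, some direction in covariate space moves $Z_i$ alone. So $\partial/\partial Z_i$ is a directional derivative in $x$.

**Absorbing the Noise.** The variable $Z_i$ contains unobserved noise. By Stein's identity, multiplication by Gaussian noise acts on conditional moments as another derivative in $x$. The identity above thus becomes a second-order operator $\mathsf E_i$ that annihilates the conditional moments of $Y$. Whether an operator passes a moment test is a *linear* condition on its coefficients, so we can compute all operators that pass.

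**Rigidity.** We must rule out spurious solutions. In the hidden coordinates, each term of a candidate operator produces a joint eigenvector of the $\mathsf E_i$. A cubic polynomial in these operators isolates the terms that violate tangency to the $i$-th regressor. One further factor turns them into $\mathbb E[L^2\mathbf 1\{I=i\}]$ for an affine function $L$. This expectation is small only if the coefficients of $L$ are small.

**Decoding.** The parameter vectors are therefore common left eigenvectors of a known space of matrices. These matrices need not be normal, and they may contain arbitrary blocks coming from gates and rare outcomes. We avoid diagonalizing them. We scan a random vertical line, and use least squares to detect where it crosses the graph of a regressor.

### 2.3 Organization

Sections 3 and 4 contain related work and preliminaries. Section 5 proves rigidity, and Section 6 analyzes the decoder. Sections 7 and 8 prove Theorem 1.3 and Corollary 1.4. Appendix A proves Proposition 1.5.

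## 3 Related Works

**Self-Selection and Max-Affine Regression.** The algorithm of [GM24] tolerates unknown sub-Gaussian noise but takes time exponential in $k$. The initialization of [GPGR22] for max-affine regression is also exponential in $k$. Local convergence is known for self-selection [KMZ26] and for differences of max-affine functions [KL26]. General piecewise-linear functions have been learned in time exponential in their size [CKM21].

**Mixtures of Regressions and Experts.** When selection is independent of the covariates and the noise, linearly independent regressors can be found by tensor decomposition [CL13]. Known score functions were used to handle non-Gaussian covariates in [SJA16]. For softmax gates, [MOKV19] give a tensor method under an orthogonality condition between gates and experts. In our model the selection may depend on the noise, and the moment tensors need not have low rank.

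**Differential Equations from Moments.** Gaussian orthant probabilities satisfy a holonomic system of the kind we use [KT15]. Recovering a boundary from linear relations among moments appears in [LP15, BJL19], and such relations were recently used for truncated Gaussians [Tru26]. In [LP15] the number of moments grows with the degree of the boundary, which for $k$ hyperplanes is $k$.

The closest algorithmic idea is Kayal's [Kay12]: compute the Lie algebra of a polynomial by solving a linear system, then use it to reveal hidden coordinates. Vector fields tangent to a hypersurface go back to Saito [Sai80]. What we add is a stable identification from moments of constant degree, with unknown noise and an unknown rule.

## 4 Preliminaries

Vector norms are Euclidean, and matrix norms are Frobenius unless stated otherwise. We count real arithmetic operations and symmetric eigendecompositions.

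### 4.1 Selection Rules

**Lemma 4.1.** For every rule $S$ and every $u$, the function $S(\cdot,u)$ is Lipschitz and satisfies $S(y+t\mathbf 1,u)=S(y,u)+t$. Moreover, $\partial S/\partial y_i=\mathbf 1\{S=y_i\}$ almost everywhere.

*Proof.* Consider the open convex set on which $y_1,\dots,y_k$ have a given strict order. Its subsets $\{S=y_i\}$ are relatively closed, disjoint, and cover it. By connectedness, $S$ equals a single coordinate there. All claims follow by continuity. ∎

### 4.2 Normal Form

We first draw an independent $G\sim N(0,1)$ for each sample and replace $(X,Y)$ by $((G,X),\,Y+G)$. By Lemma 4.1, the result is an instance with slopes $(s_j,w_j)$ and the same rule, noise and index. We reuse the letters $n,X,Y,w_j,p$ for it. The bounds $B$ and $J$ grow by constant factors.

For the analysis only, we add gates that the rule ignores. Let $(o_j)_{k+r<j\le n}$ be an orthonormal basis of the orthogonal complement of the slopes. For these $j$, set
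$$w_j=o_j-(o_j)_1w_1,\qquad b_j=0,\qquad \xi_j=0,\qquad s_j=0.$$
Let $W$ be the $n\times n$ matrix with rows $w_j$. Its first column is $(s_j)_j$. Also $\|W^{-1}\|_{\rm op}\le2/\gamma$, because subtracting the multiples of $w_1$ is a row operation whose inverse has operator norm at most $2$.

Put $d=n+q+1$ and
$$\theta_j=(w_j,\,b_j,\,-s_j)\in\mathbb R^d.$$
Let $w_j^*$ be the $j$-th column of $W^{-1}$, padded with zeros when used in $\mathbb R^d$. Then
$$\langle\theta_i,w_j^*\rangle=\mathbf 1\{i=j\},\qquad e_1=\sum_{j\le k}w_j^*,\qquad(\theta_i)_1=1\ \ (i\le k).\tag{1}$$
Distinct outcomes satisfy $\|w_i-w_j\|\ge\gamma$. In particular, $I$ is almost surely unique.

### 4.3 Hyperparameters

Set
$$R=n+q+B+J+1/\gamma+1/\alpha,\qquad\eta=(\varepsilon/R)^{c_0},$$
where $c_0$ is a sufficiently large absolute constant. We write $a\lesssim b$ for $a\le R^{O(1)}b$, where the exponent is absolute and does not depend on $c_0$. Thus $\|\theta_j\|$, $\|w_j^*\|$, $\|\Sigma\|$ and $\mathbb E\|Z\|^2$ are all $\lesssim1$. From now on, "visible" means $\alpha$-visible.

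## 5 Structure of the Annihilating Operators

**Operators.** Let $\mathbf f=(f_m)_{m\ge0}$, where
$$f_m(x;c)=\frac{\mathbb E[Y^{m+1}\mid X=x,\,C=c]}{m+1}.$$
For fixed $c$, we regard each $f_m$ as a tempered distribution in $x$. The following operators act on such sequences: multiplication by $x_a$, multiplication by $c_l$, the derivative $\partial_a=\partial/\partial x_a$, and the shift $(\tau\mathbf f)_m=f_{m+1}$. They commute, except that $[\partial_a,x_a]=1$.

Every formal polynomial $\mathsf P$ in these operators is a unique combination of *monomials* $\partial^\mu x^\nu c^\kappa\tau^m$. The degree of such a monomial is $|\mu|+|\nu|+|\kappa|+m$. Let $\|\mathsf P\|_1$ be the sum of the absolute values of the coefficients. For operators of bounded degree, $\|\mathsf P\mathsf P'\|_1=O(\|\mathsf P\|_1\|\mathsf P'\|_1)$.

**The Moment Functional.** For $\deg\mathsf P\le9$, define
$$\Lambda(\mathsf P)=\mathbb E_C\int(\mathsf P\mathbf f)_0(x;C)\,p(x\mid C)\,dx,$$
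where the integral is the pairing of a distribution with a Schwartz function. Integration by parts gives
$$\Lambda(\partial^\mu x^\nu c^\kappa\tau^m)=\frac{(-1)^{|\mu|}}{m+1}\,\mathbb E\Big[Y^{m+1}X^\nu C^\kappa\,\frac{\partial^\mu p}{p}(X\mid C)\Big].\tag{2}$$
We have $|Y|\le B\|X\|+B\|C\|+\|\xi\|_\infty$, and $\xi$ is independent of $(X,C)$. So Assumption 1.2 shows that the variable in (2) has second moment $\lesssim1$.

**Candidates.** A *candidate* is a pair $(V,A)$. Here $V\in\mathbb R^{d\times d}$ has its last $q+1$ rows equal to zero, and $A\in\mathbb R^{n\times n}$ is symmetric. With $\mathsf v=(x,c,\tau)^\top$, put
$$\mathsf O_{V,A}=\sum_{a\le n}(V\mathsf v)_a\,\partial_a+\sum_{a,a'\le n}A_{aa'}\,\partial_a\partial_{a'}.$$
The *residual* of a candidate is the vector
$$\mathcal L(V,A)=\big(\Lambda(\mathsf P\,\mathsf O_{V,A})\big)_{\mathsf P},$$
indexed by the monomials $\mathsf P$ of degree at most $7$. The map $\mathcal L$ is linear. Finally, let $\lambda_i(V)=\theta_i^\top Vw_i^*$.

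**Theorem 5.1 (Rigidity).**

1. For every outcome $j$, there is $A_j$ with $\|A_j\|\lesssim1$ and $\mathcal L(w_j^*\theta_j^\top,A_j)=0$.
2. For every candidate and every visible outcome $i$,
$$\|\theta_i^\top V-\lambda_i(V)\,\theta_i^\top\|\lesssim\|\mathcal L(V,A)\|.$$
3. For every candidate and every visible pair $(i,j)$,
$$\big|2w_i^\top Aw_j-(\lambda_i(V)+\lambda_j(V))\Sigma_{ij}\big|\lesssim\|\mathcal L(V,A)\|.$$

Part 1 says that the true operators pass the tests. Parts 2 and 3 say that every operator that passes carries the parameters.

### 5.1 Latent Operators

For $j\in[n]$, define
$$\mathsf D_j=\langle w_j^*,\nabla_x\rangle,\qquad\mathsf Z_j=\langle w_j,x\rangle+\langle b_j,c\rangle+\sum_l\Sigma_{jl}\mathsf D_l,$$
$$\mathsf M_j=\mathsf Z_j-s_j\tau,\qquad\mathsf E_j=\mathsf M_j\mathsf D_j,\qquad\mathsf E=\sum_{j=1}^n\mathsf E_j.$$
Each of these has $\|\cdot\|_1\lesssim1$. By (1) and the symmetry of $\Sigma$,
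$$[\mathsf D_i,\mathsf M_j]=\mathbf 1\{i=j\},\qquad[\mathsf M_i,\mathsf M_j]=[\mathsf D_i,\mathsf D_j]=0.\tag{3}$$

**Lemma 5.2.** We have $\mathsf E\mathbf f=0$, and $\mathsf E_i\mathbf f=0$ for every outcome $i$. Moreover, for every outcome $i$ and every polynomial $P$ of degree at most $2$,
$$\Lambda\big(P(\mathsf Z,c,\tau)\,\mathsf D_i\big)=\mathbb E\big[P(Z,C,Y)\,\mathbf 1\{I=i\}\big].\tag{4}$$

*Proof.* Fix $c$, and let
$$\mathcal T\varphi(x)=\mathbb E_\xi\,\varphi\big(Wx+(\langle b_j,c\rangle)_j+\xi\big).$$
This is a Gaussian convolution followed by an invertible affine substitution, so it acts on tempered distributions. Stein's identity states that
$$\mathbb E[\xi_j\varphi(z+\xi)]=\sum_l\Sigma_{jl}\,\partial_l\,\mathbb E\varphi(z+\xi).$$
Taking Fourier transforms shows that it holds for distributions and for singular $\Sigma$. Together with the chain rule, it gives
$$\mathsf D_j\mathcal T\varphi=\mathcal T(\partial_j\varphi),\qquad\mathsf Z_j\mathcal T\varphi=\mathcal T(z_j\varphi).\tag{5}$$

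Let $\mathbb E_S$ average over the rule given $C=c$, and put $g_m(z)=\mathbb E_S[S(z)^{m+1}]/(m+1)$. Then $f_m=\mathcal Tg_m$. For an outcome $i$, Lemma 4.1 and Fubini's theorem give
$$\partial_ig_m=\mathbb E_S\big[S^m\,\mathbf 1\{S=z_i\}\big].\tag{6}$$
Hence $z_i\partial_ig_m=\partial_ig_{m+1}$. By (5), this says $\mathsf E_i\mathbf f=0$.

By (R3), $g_m$ is unchanged when all gate coordinates are scaled by $t>0$. Differentiating at $t=1$ gives $\sum_{j>k}z_j\partial_jg_m=0$. Thus $\sum_{j>k}\mathsf E_j\mathbf f=0$, and so $\mathsf E\mathbf f=0$.

Finally, (5) and (6) give
$$\big(P(\mathsf Z,c,\tau)\mathsf D_i\mathbf f\big)_0=\mathcal T\,\mathbb E_S\big[P(z,c,S)\,\mathbf 1\{S=z_i\}\big].$$
Integrating against $p(\cdot\mid c)$ and averaging over $C$ proves (4). ∎

### 5.2 Isolating Coefficients

Fix a candidate, and write $\mathsf O=\mathsf O_{V,A}$. Since $W$ is invertible, there are unique $\Gamma_{lj}\in\mathbb R$, $\beta_l\in\mathbb R^q$ and $v_l\in\mathbb R$ with
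$$\theta_l^\top V=\sum_{j=1}^n\Gamma_{lj}\,\theta_j^\top+(0,\beta_l,v_l)\qquad(l\in[n]).\tag{7}$$
By (1), $\Gamma_{ll}=\lambda_l(V)$. Substitute
$$\partial_a=\sum_lW_{la}\mathsf D_l,\qquad\langle\theta_j,\mathsf v\rangle=\mathsf M_j-\sum_l\Sigma_{jl}\mathsf D_l$$
into the definition of $\mathsf O$. With $H=WAW^\top-\Gamma\Sigma$, this yields
$$\mathsf O=\sum_{l,j}\Gamma_{lj}\,\mathsf M_j\mathsf D_l+\sum_l\big(\langle\beta_l,c\rangle+v_l\tau\big)\mathsf D_l+\sum_{l,j}H_{lj}\,\mathsf D_l\mathsf D_j.\tag{8}$$

**Lemma 5.3.** For an outcome $i$, let
$$\mathsf L_i=2\sum_{j\ne i}\Gamma_{ij}\mathsf M_j+\langle\beta_i,c\rangle+v_i\tau.$$
Then, for outcomes $i\neq j$,
$$\tfrac12\,\mathsf E_i(\mathsf E_i-1)(\mathsf E+2)\,\mathsf O\mathbf f=\mathsf L_i\mathsf D_i\mathbf f,\tag{9}$$
$$-\tfrac12\,\mathsf E_i\mathsf E_j\mathsf E\,\mathsf O\mathbf f=(H_{ij}+H_{ji})\,\mathsf D_j\mathsf D_i\mathbf f,\tag{10}$$
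$$-\tfrac14\,\mathsf E_i(\mathsf E_i+1)\mathsf E\,\mathsf O\mathbf f=H_{ii}\,\mathsf D_i^2\mathbf f.\tag{11}$$

*Proof.* By (3), $[\mathsf E_i,\mathsf M_j]=\mathbf 1\{i=j\}\mathsf M_j$ and $[\mathsf E_i,\mathsf D_j]=-\mathbf 1\{i=j\}\mathsf D_j$. Both $c$ and $\tau$ commute with $\mathsf E_i$. So each term $\mathsf N$ of (8) has a weight $\omega\in\mathbb Z^n$ such that $\mathsf E_i\mathsf N=\mathsf N(\mathsf E_i+\omega_i)$ for all $i$:

| Term $\mathsf N$ | Weight $\omega$ | Total $\bar\omega=\sum_i\omega_i$ |
|---|---|---|
| $\mathsf M_j\mathsf D_l$ | $e_j-e_l$ | $0$ |
| $(\langle\beta_l,c\rangle+v_l\tau)\mathsf D_l$ | $-e_l$ | $-1$ |
| $\mathsf D_l\mathsf D_j$ | $-e_l-e_j$ | $-2$ |

By Lemma 5.2, $\mathsf E_i\mathsf N\mathbf f=\omega_i\mathsf N\mathbf f$ for every outcome $i$, and $\mathsf E\mathsf N\mathbf f=\bar\omega\,\mathsf N\mathbf f$.

The operator in (9) therefore multiplies $\mathsf N\mathbf f$ by $\frac12\omega_i(\omega_i-1)(\bar\omega+2)$. This factor vanishes on the third row. On the first two rows $\omega_i\in\{-1,0,1\}$, so the factor vanishes unless $\omega_i=-1$. In that case it equals $2$ on the first row and $1$ on the second. This proves (9).

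The factor $-\frac12\omega_i\omega_j\bar\omega$ is nonzero only for $\omega=-e_i-e_j$. The factor $-\frac14\omega_i(\omega_i+1)\bar\omega$ is nonzero only for $\omega=-2e_i$. Each equals $1$ there, which proves (10) and (11). ∎

### 5.3 Anti-Concentration on a Regime

**Lemma 5.4.** Let $i$ be visible and let $L=\langle a,Z\rangle+\langle\beta,C\rangle$, where $a\in\mathbb R^n$ and $\beta\in\mathbb R^q$. Then
$$\|a\|^2+\|\beta\|^2\lesssim\mathbb E[L^2\mathbf 1\{I=i\}].$$

*Proof.* Let $e$ be a unit vector. Given $C$, the density of $\langle e,X\rangle$ is at most $\int|\langle e,\nabla p(x\mid C)\rangle|\,dx$. By Assumption 1.2(c), the expectation of this bound is at most $\sqrt{nJ}$.

Suppose $a\ne0$. The coefficient of $X$ in $L$ is $W^\top a$, whose norm is at least $\gamma\|a\|/2$. Conditioning on $(C,\xi)$ gives
$$\mathbb P(|L|\le t)\le\frac{4t\sqrt{nJ}}{\gamma\|a\|}.$$
Choose $t=\alpha\gamma\|a\|/(8\sqrt{nJ})$. Since $C_1=1$, visibility implies $\mathbb P(I=i)\ge\alpha$. Therefore $\mathbb E[L^2\mathbf 1\{I=i\}]\ge t^2\alpha/2$, which bounds $\|a\|$.

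For any $a$, visibility and the triangle inequality give
$$\sqrt\alpha\,\|\beta\|\le\mathbb E[L^2\mathbf 1\{I=i\}]^{1/2}+\mathbb E[\langle a,Z\rangle^2]^{1/2}.$$
The last term is $\lesssim\|a\|$, which bounds $\|\beta\|$. ∎

### 5.4 Proof of Theorem 5.1

*Part 1.* Let $A_j$ be the symmetric part of $\sum_l\Sigma_{jl}\,w_l^*w_j^{*\top}$. The operator of the candidate $(w_j^*\theta_j^\top,A_j)$ is exactly $\mathsf E_j$. It annihilates $\mathbf f$, so its residual is zero.

*Part 2.* By linearity, every $\mathsf P$ of degree at most $7$ satisfies
$$|\Lambda(\mathsf P\mathsf O)|\le\|\mathsf P\|_1\,\|\mathcal L(V,A)\|.\tag{12}$$
Let $\rho$ be the norm of the vector $((\Gamma_{ij})_{j\ne i},\beta_i,v_i)$, and take
$$\mathsf P=\tfrac12\,\mathsf L_i\,\mathsf E_i(\mathsf E_i-1)(\mathsf E+2).$$
This operator has degree at most $7$, and $\|\mathsf P\|_1\lesssim\rho$. By (9) and (4),
$$\Lambda(\mathsf P\mathsf O)=\Lambda(\mathsf L_i^2\mathsf D_i)=\mathbb E[L^2\mathbf 1\{I=i\}],$$
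where $L$ is obtained from $\mathsf L_i$ by substituting $(Z,C,Y)$ for $(\mathsf Z,c,\tau)$.

On the event $I=i$ we have $Y=Z_i$. There $L=\langle a,Z\rangle+\langle\beta_i,C\rangle$, with
$$a_j=2\Gamma_{ij}\quad(j\ne i),\qquad a_i=v_i-2\sum_{j\ne i}s_j\Gamma_{ij}.$$
Hence $\rho\lesssim\|a\|+\|\beta_i\|$. Lemma 5.4 and (12) now give $\rho^2\lesssim\rho\,\|\mathcal L(V,A)\|$, so
$$\rho\lesssim\|\mathcal L(V,A)\|.\tag{13}$$
By (7), this proves part 2.

*Part 3.* First let $i\ne j$. Adding $t$ to $Z_j$ has the same effect on $Z$ as translating $X$ by $tw_j^*$. Also, $(\mathsf D_i\mathbf f)_0=\mathbb P(I=i\mid X=x,C=c)$ by (5) and (6). So $\Lambda(\mathsf D_j\mathsf D_i)$ is the derivative of $\mathbb P(I=i)$ with respect to the intercept of $Z_j$. Its absolute value is at least $\alpha$. Applying $\Lambda$ to (10) and using (12) gives
$$|H_{ij}+H_{ji}|\lesssim\|\mathcal L(V,A)\|.$$

Now let $i=j$. We have $\mathsf M_i\mathsf D_i^2\mathbf f=\mathsf E_i\mathsf D_i\mathbf f=-\mathsf D_i\mathbf f$, and $\Lambda(\mathsf D_i)=\mathbb P(I=i)\ge\alpha$. Multiplying (11) on the left by $\mathsf M_i$ and using (12) gives the same bound.

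In both cases,
$$H_{ij}+H_{ji}=2w_i^\top Aw_j-(\Gamma\Sigma)_{ij}-(\Gamma\Sigma)_{ji}.$$
By (13), the off-diagonal entries in rows $i$ and $j$ of $\Gamma$ are $\lesssim\|\mathcal L(V,A)\|$. Their diagonal entries are $\lambda_i(V)$ and $\lambda_j(V)$. Part 3 follows. ∎

## 6 Decoding the Operators

Throughout this section, we are given a linear map $\hat{\mathcal L}$ with
$$\|\hat{\mathcal L}-\mathcal L\|_{\rm op}\le\eta^2.\tag{14}$$
Let $(V_\ell,A_\ell)_{\ell\in[N]}$ be orthonormal eigenvectors of $\hat{\mathcal L}^\top\hat{\mathcal L}$ spanning all its eigenspaces with eigenvalue at most $\eta^2$. Note that $N\lesssim1$.

Call $h\in[-1,1]^n$ *separating* if $|\langle w_i-w_j,h\rangle|\ge R^{-5}$ for all distinct outcomes $i,j$.

> **Algorithm 1: Scan$(h)$.** For each $t\in\eta\mathbb Z\cap[-R^2,R^2]$:
> 1. Put $\zeta=(h,0,t)\in\mathbb R^d$.
> 2. Over symmetric $T\in\mathbb R^{d\times d}$ with $T_{11}=1$, minimize
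> $$\Psi(T)=\|T\zeta\|^2+\sum_\ell\|TV_\ell-V_\ell^\top T\|^2+\eta^2\|T\|^2.$$
> 3. If the minimum is at most $\eta^{3/2}$, output the first column $Te_1$ of the minimizer.

Step 2 is a linear least-squares problem.

**Theorem 6.1 (Decoding).** Suppose (14) holds and $h$ is separating. Every output of Scan$(h)$ is within $\sqrt\eta$ of $\theta_i$ for some outcome $i$. For every visible outcome $i$, some output is within $\sqrt\eta$ of $\theta_i$.

### 6.1 The Approximate Kernel

**Lemma 6.2.** Suppose (14) holds. Then $\|\mathcal L(V_\ell,A_\ell)\|\le2\eta$ for every $\ell$. For every outcome $j$, there is $\psi\in\mathbb R^N$ with
$$\|\psi\|\lesssim1,\qquad\Big\|w_j^*\theta_j^\top-\sum_\ell\psi_\ell V_\ell\Big\|\lesssim\eta.$$

*Proof.* The first claim follows from (14) and the choice of eigenvectors. For the second, let $U=(w_j^*\theta_j^\top,A_j)$. Theorem 5.1(1) gives $\|\hat{\mathcal L}U\|\le\eta^2\|U\|$. So the component of $U$ orthogonal to the chosen eigenvectors has norm at most $\eta\|U\|\lesssim\eta$. Take $\psi$ to be the coordinates of the remaining component. ∎

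### 6.2 Proof of Theorem 6.1

*Every output is correct.* Suppose $\Psi(T)\le\eta^{3/2}$, so that $\|T\|\le\eta^{-1/4}$. Write $\approx$ for equality up to an error $\lesssim\eta^{3/4}$.

Fix an outcome $j$. By Lemma 6.2 and Cauchy–Schwarz,
$$Tw_j^*\theta_j^\top-\theta_jw_j^{*\top}T\approx\sum_\ell\psi_\ell\,(TV_\ell-V_\ell^\top T)\approx0.$$
Multiplying on the right by $w_j^*$ and using (1) gives
$$Tw_j^*\approx m_j\theta_j,\qquad\text{where } m_j=w_j^{*\top}Tw_j^*.$$
Sum over the outcomes and use (1) again. Then read off the first coordinate:
$$Te_1\approx\sum_{j\le k}m_j\theta_j,\qquad1\approx\sum_{j\le k}m_j.\tag{15}$$
Since $T$ is symmetric,
$$m_j\big(\langle w_j,h\rangle-t\big)=m_j\langle\theta_j,\zeta\rangle\approx\langle w_j^*,T\zeta\rangle\approx0.$$

Let $i$ be an outcome minimizing $|\langle w_i,h\rangle-t|$. Because $h$ is separating, every other outcome $j$ has $|\langle w_j,h\rangle-t|\ge R^{-5}/2$, and so $m_j\approx0$. Now (15) gives $Te_1\approx\theta_i$. For large $c_0$, the error is at most $\sqrt\eta$.

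*Every visible outcome is found.* Let $i$ be visible. Choose a grid point $t$ within $\eta$ of $\langle w_i,h\rangle$, and consider $T_0=\theta_i\theta_i^\top$. It is feasible by (1), and $\|T_0\zeta\|\lesssim\eta$.

By Theorem 5.1(2) and Lemma 6.2, $\|T_0V_\ell-\lambda_i(V_\ell)T_0\|\lesssim\eta$. Since $T_0$ is symmetric, it follows that $\|T_0V_\ell-V_\ell^\top T_0\|\lesssim\eta$. Hence $\Psi(T_0)\lesssim\eta^2$, which is below $\eta^{3/2}$ for large $c_0$.

So Scan produces an output at this $t$. As $\eta<R^{-5}/2$, the minimizing index in the first part of the proof is $i$. The output is therefore within $\sqrt\eta$ of $\theta_i$. ∎

## 7 Proof of Theorem 1.3

> **Algorithm 2: RecoverRegressors.**
> 1. Add the Gaussian coordinate of Section 4.2.
> 2. Estimate (2) to accuracy $\eta^3$ for every monomial of degree at most $9$, using median of means. Form $\hat{\mathcal L}$ and compute $(V_\ell,A_\ell)_\ell$.
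> 3. Run Scan on $O(\log(2/\delta))$ independent uniform vectors $h\in[-1,1]^n$.
> 4. Keep an output if more than half of the runs have an output within $2\sqrt\eta$ of it.
> 5. Among the kept outputs, choose a maximal set $\{\hat\theta_i\}$ with pairwise distances greater than $6\sqrt\eta$. Read off $(\hat w_i,\hat b_i)$.
> 6. For each pair $i,j$, put $y_\ell=(\hat\theta_i+\hat\theta_j)^\top V_\ell e_1$, and set
> $$\hat\Sigma_{ij}=\|y\|^{-2}\sum_\ell2y_\ell\,\hat w_i^\top A_\ell\hat w_j\qquad(\hat\Sigma_{ij}=0\text{ if }y=0).$$
> 7. Return the estimates, deleting the added coordinate of each $\hat w_i$.

*Estimation.* There are $R^{O(1)}$ monomials, and each variable in (2) has second moment $\lesssim1$. So $R^{O(1)}\eta^{-6}\log(2/\delta)$ samples suffice for step 2, with failure probability at most $\delta/2$. Each entry of $\mathcal L$ is a combination of $O(1)$ values of (2) with bounded coefficients. Hence $\|\hat{\mathcal L}-\mathcal L\|_{\rm op}\lesssim\eta^3$, which gives (14).

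*Regressors.* Distinct outcomes satisfy $\|w_i-w_j\|_\infty\ge\gamma/\sqrt n$. A uniform $h$ therefore fails to separate a given pair with probability at most $R^{-5}\sqrt n/\gamma$. By a union bound, $h$ is separating with probability at least $3/4$. With probability at least $1-\delta/2$, more than half of the runs use a separating vector. Assume this.

Every kept output is then within $2\sqrt\eta$ of an output of a separating run. By Theorem 6.1, it is within $3\sqrt\eta$ of $\theta_i$ for some outcome $i$. Conversely, if $i$ is visible, the outputs near $\theta_i$ from the separating runs are kept.

The vectors $\theta_1,\dots,\theta_k$ are at distance at least $\gamma>12\sqrt\eta$ from each other. So step 5 retains exactly one vector for each outcome represented among the kept outputs. This proves claims 1 and 2.

*Noise covariances.* Fix a visible pair $(i,j)$. By Theorem 5.1(2) and (1),
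$$|y_\ell-\lambda_i(V_\ell)-\lambda_j(V_\ell)|\lesssim\sqrt\eta.$$
The linear functional $\lambda_i+\lambda_j$ has norm $\lesssim1$ and takes a value of at least $1$ at $w_i^*\theta_i^\top$. By Lemma 6.2 and Cauchy–Schwarz, $\|y\|\ge R^{-O(1)}$. Theorem 5.1(3) gives
$$|2\hat w_i^\top A_\ell\hat w_j-y_\ell\Sigma_{ij}|\lesssim\sqrt\eta\qquad\text{for every }\ell.$$
Hence $|\hat\Sigma_{ij}-\Sigma_{ij}|\lesssim\sqrt\eta$, which proves claim 3 for large $c_0$.

*Running time.* All matrices have dimension $R^{O(1)}$, and each scan solves $O(R^2/\eta)$ least-squares problems. The total time is $\mathrm{poly}(R,1/\varepsilon,\log(1/\delta))$. ∎

## 8 Proof of Corollary 1.4

We apply Algorithm 2 to the noiseless instance $(X,f(X))$, using accuracy $\varepsilon'=\varepsilon/(K\sqrt n)$ and threshold $\alpha=(\varepsilon'/B)^4/k$, for a large constant $K$. The samples enter only through step 2, so it suffices to estimate (2).

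*Removing the noise.* For $m\le10$, define
$$Q_m(y)=y^m-\sum_{l<m}\binom ml\,\mathbb E[\xi_0^{m-l}]\,Q_l(y).$$
By induction, $\mathbb E\,Q_m(y+\xi_0)=y^m$. Replacing $Y^{m+1}$ by $Q_{m+1}(Y)$ in (2) therefore gives an unbiased estimator for the noiseless instance, with second moment $\lesssim1$.

The coefficients of $Q_m$ are fixed polynomials in the first ten moments of $\xi_0$. So it suffices to know those moments to accuracy $\eta^4$. We try every point of an $\eta^4$-grid in $[-B^{10},B^{10}]^{10}$. This grid has polynomial size.

*Prediction error.* At a correct grid point, let $\hat f$ be the maximum of the returned affine functions. At least one outcome is visible, since $\alpha\le1/k$. Theorem 1.3 gives
$$|\hat f(X)-f(X)|\le(1+\|X\|)\big(\varepsilon'+2B\cdot\mathbf 1\{I\text{ is not visible}\}\big).$$
The indicator has expectation at most $k\alpha$. By Cauchy–Schwarz, $\|\hat f-f\|_{L^2}=O(\sqrt n\,\varepsilon')\le\varepsilon/2$.

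*Choosing a hypothesis.* Keep only the hypotheses that have between $1$ and $k$ pieces, with slopes and intercepts bounded by $2B$. Each satisfies
$$\mathbb E(Y-\hat f)^2=\mathbb E(f-\hat f)^2+\mathbb E\xi_0^2.$$
Estimate these losses to accuracy $\varepsilon^2/4$ on fresh samples, by median of means, and return a minimizer. ∎

**Perturbed Instances.** Let $k+r\le n$, and perturb the slopes by independent $N(0,\sigma^2I_n)$ vectors. Condition on all slopes but one, and choose a unit vector orthogonal to them. The remaining slope has a Gaussian component of variance $\sigma^2$ along this vector. So its distance from the span of the others is less than $t$ with probability at most $t/\sigma$.

Take $t=\sigma\delta/(k+r)$ and apply a union bound. When all these distances are at least $t$, the least singular value is at least $t/\sqrt{k+r}$. Adding the column $(s_j)_j$ does not decrease it. This gives the value of $\gamma$ stated in Section 1.1.

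## A Proof of Proposition 1.5

We match moments using equally spaced directions in a plane, as in [DKKZ20]. For $\varphi\in\{0,\pi/k\}$, take zero intercepts and slopes
$$w_j^\varphi=\Big(\tfrac1k\cos\big(\tfrac{2\pi j}k+\varphi\big),\ \tfrac1k\sin\big(\tfrac{2\pi j}k+\varphi\big),\ \gamma e_j\Big)\in\mathbb R^{2+k}.$$
Condition (b) holds, and cyclic symmetry gives $\mathbb P(I=i)=1/k$. Since $k$ is odd,
$$\|w_i\|^2-|\langle w_i,w_j\rangle|\ge k^{-2}\big(1-\cos(\pi/k)\big)\ge k^{-4}.$$
Slopes from different instances are at distance at least $2k^{-2}$. An estimator with error below $k^{-2}$ therefore distinguishes the two instances.

It suffices to show that their single-sample laws have total variation distance at most $2\gamma\sqrt k+e^{-\Omega(k^{2/3})}$. Setting $\gamma=0$ translates the Gaussian vector of responses by $\gamma(X_3,\dots,X_{k+2})$. This changes each law by at most $\gamma\sqrt k$. So assume $\gamma=0$.

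Let $\Phi$ and $\phi$ be the standard Gaussian distribution function and density. The conditional distribution function of $Y$ satisfies
$$\log F_\varphi(t\mid x)=\sum_j\log\Phi(t-a_j),\qquad a_j=\langle w_j^\varphi,x\rangle.$$
For $m<k$, the power sum $\sum_ja_j^m$ does not depend on $\varphi$.

The Mills ratio bound gives $\phi(t)/\Phi(t)\le1+|t|$. So for complex $z$ with $|z|\le1/(4+4|t|)$,
$$\Big|\frac{\Phi(t+z)}{\Phi(t)}-1\Big|\le|z|\,(1+|t|)\,e^{|t||z|+|z|^2/2}<\frac12.$$
By Cauchy's estimate, the $m$-th Taylor coefficient of $\log\Phi$ at $t$ is at most $(4+4|t|)^m$ in absolute value, for every $m\ge1$.

Suppose that $|t|$ and $\|(x_1,x_2)\|$ are at most $k^{1/3}$. Then $|a_j|(4+4|t|)\le1/4$ for large $k$. The Taylor terms of order below $k$ cancel between the two instances. So the two functions $\log F_\varphi$ differ by at most $\mathrm{poly}(k)\,4^{-k}$, and so do their derivatives in $t$.

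The conditional density is $F_\varphi\cdot\partial_t\log F_\varphi$, whose factors are at most $1$ and $\mathrm{poly}(k)$. The two densities therefore differ by at most $2^{-k}$ on this region. Its complement has probability $e^{-\Omega(k^{2/3})}$ under both laws. This gives the claimed bound. ∎
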